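# POSITIVE SUPERDIVISORS OF A SUPERCURVE AS ODD POLAR PARTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Domínguez Pérez, Hernández Ruipérez and Sancho de Salas that the positive superdivisors of degree $g$ on a smooth proper supercurve of dimension $(1,1)$ are parametrized by the $g$-fold supersymmetric product of the conjugate supercurve. A superdivisor is described as an ordinary divisor together with an odd polar part along it, which exhibits the parameter space as an odd vector bundle over the ordinary symmetric product. The determinant of a triangular matrix then identifies this bundle with the supersymmetric product. The argument works over every field of characteristic different from 2, and this restriction is shown to be necessary. The case of SUSY-curves is deduced.

## 1. Introduction

On a smooth proper curve $X$, the positive divisors of degree $g$ are parametrized by the symmetric product $S^gX$, and the quotient map $X^g\to S^gX$ is the addition of points. In geometry this fact underlies the classical constructions of the Jacobian [11]. In physics the same variety appears as the space of vortices of vortex number $g$.

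For a supercurve $\mathcal X$ of dimension $(1,1)$, the superdivisors of degree 1 are the points of a second supercurve $\mathcal X^c$, called dual or conjugate ([3], [4]). Domínguez Pérez, Hernández Ruipérez and Sancho de Salas proved that the supersymmetric product $S^g\mathcal X^c$ is a superscheme of dimension $(g,g)$ which represents the functor of positive superdivisors of degree $g$ on $\mathcal X$ ([4], Theorems 1 and 6).

Their proof first computes the invariants of the symmetric group. It reduces to the affine line by localization, completion and faithful flatness, and then treats each exterior degree by means of a subgroup $S_r\times S_{g-r}$. Next it puts the equation of a superdivisor in normal form, settles degree 1 separately, and descends a sum of superdivisors to the quotient. Finally it proves injectivity and surjectivity of the map of functors on an affine covering, using characteristic polynomials and the determinant morphism. Falqui, Reina and Zampa [5] follow this proof when they extend the statement to curves over a Grassmann algebra, a case not considered here. Parameter spaces for superdivisors also arise from the Hilbert superschemes of Jang [7] and of Bruzzo, Hernández Ruipérez and Polishchuk [2]. Those constructions rest on flattening stratifications, and the comparison with $S^g\mathcal X^c$ would be a further step.

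The present proof finds the parameter space first and recognizes it as a quotient afterwards. A local equation of a superdivisor has the form $f-\theta b$, and the superdivisor is determined by the divisor of $f$ and the polar part of $\theta b/f$. Polar parts form a vector bundle over $S^gX$, and adding superdivisors adds their polar parts. The addition map is therefore linear in the odd directions, and it suffices to know its determinant. No reduction to the affine line, normal form, characteristic polynomial or separate argument in degree 1 is needed. The only external input is the classical theory of divisors on an ordinary curve, which [4] also assumes.

Each ingredient has a classical source. Lemma 1 adapts Solomon's argument for the invariant differential forms of a reflection group [14]; see [6] for related criteria in positive characteristic. Lemma 3 is the odd version of the description of first order deformations of a divisor by its normal bundle ([12], Lecture 22); in degree 1 it corresponds to the use of derivations in [4], §4.1. Our bundles of polar parts are dual, by residues, to the secant bundles studied by Mattuck [10]. In that language the degree one part of our computation of invariants is known ([10]; see [9], §3), and so is the determinant in Lemma 4 (see [13]). The contribution here is to combine these ideas into a proof of the representability theorem. All four lemmas are proved below.

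Part 2 contains a criterion for recognizing a supersymmetric product. Part 3 represents the functor of positive superdivisors by the bundle of polar parts. Part 4 applies the criterion to this bundle, which gives the main result, Theorem 2, and then specializes to SUSY-curves.

No hypothesis on the characteristic is stated in [4], but the theorem is false in characteristic 2 when $g\ge2$. This is shown in §2.3, together with the negative result of [4] on higher odd dimension. That subsection is not used in the proof of Theorem 2.

## 2. Supersymmetric products

### 1. Definitions

Fix a field $k$, an integer $g\ge1$ and a smooth proper curve $X$ over $k$ with canonical sheaf $\kappa$. A *local coordinate* on $X$ is a function $z$ such that $dz$ generates $\kappa$. Let $p\colon X^g\to S^gX$ be the quotient by $S_g$, let $\Delta_{ij}\subset X^g$ be the divisor $x_i=x_j$, and put
$$\Delta=\sum_{i<j}\Delta_{ij}.$$
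The $\Delta_{ij}$ are smooth and have no common components. Near each of its points, $\Delta_{ij}$ has the equation $z_i-z_j$ for a local coordinate $z$.

A *superscheme* is a locally ringed superspace which is locally the spectrum of a supercommutative $k$-algebra $B=B_0\oplus B_1$. A vector bundle $F$ on an ordinary scheme $Y$ defines the superscheme
$$\Pi F=(Y,\textstyle\bigwedge F^*),$$
and superschemes of this form are called *split*. (In [4] all superschemes are required to be locally split and of finite type. Our parameter spaces $\mathcal S$ need not be.) By the universal property of the exterior algebra,
$$\operatorname{Hom}(\mathcal S,\Pi F)=\{(\varphi,s)\mid \varphi\colon\mathcal S\to Y,\ \ s\text{ an odd section of }\varphi^*F\},\tag1$$
where $\varphi^*F=F\otimes_{\mathcal O_Y}\mathcal O_{\mathcal S}$ is graded by its second factor.

**Definition 1.** A smooth proper *supercurve* of dimension $(1,n)$ with underlying curve $X$ is a superscheme $\mathcal Y$ which is locally of the form $\Pi N$, with $N$ a vector bundle of rank $n$ on $X$. Its *supersymmetric product* is the ringed space
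$$S^g\mathcal Y=\bigl(S^gX,\ (p_*\mathcal O_{\mathcal Y^g})^{S_g}\bigr),$$
where $S_g$ permutes the factors of $\mathcal Y^g$, with the usual rule of signs on functions.

When $n=1$, the even part of $\mathcal O_{\mathcal Y}$ is $\mathcal O_X$ and the odd part is a line bundle. Hence $\mathcal Y=\Pi N$ globally, and $\mathcal Y^g=\Pi(N_1\oplus\dots\oplus N_g)$, where $N_i$ is the pull-back of $N$ by the $i$-th projection $X^g\to X$.

### 2. The case of odd dimension 1

Let $N$ be a line bundle on $X$ and $F$ a vector bundle of rank $g$ on $S^gX$. By (1), a linear map
$$\alpha\colon N_1\oplus\dots\oplus N_g\to p^*F$$
defines a morphism $a\colon(\Pi N)^g\to\Pi F$, $(\varphi,s)\mapsto(p\varphi,\alpha(s))$. On functions, $a$ is given by the exterior powers of the transpose $\alpha^*$.

**Lemma 1.** *Assume that $\operatorname{char}k\ne2$, that $a$ is $S_g$-invariant, and that the divisor of zeros of $\det\alpha$ is $\Delta$. Then $a$ induces an isomorphism $S^g(\Pi N)\simeq\Pi F$.*

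*Proof.* Let $V\subset S^gX$ be an open set on which $F^*$ has a basis $e_1,\dots,e_g$. Put $W=p^{-1}V$ and $M=\bigoplus N_i^*$. The sections $\eta_h=\alpha^*e_h\in\Gamma(W,M)$ are invariant. We must show that their exterior products $\eta_I$, for $I\subset\{1,\dots,g\}$, form a basis of $\Gamma(W,\bigwedge M)^{S_g}$ over $\mathcal O(V)=\mathcal O(W)^{S_g}$.

The $\eta_h$ are a basis of $M$ on the dense open set $W\setminus\Delta$. So an invariant $\omega\in\Gamma(W,\bigwedge^rM)$ has a unique expression
$$\omega=\sum_{|I|=r}c_I\,\eta_I$$
with $c_I$ regular on $W\setminus\Delta$. By uniqueness the $c_I$ are invariant. Since $W$ is smooth, it only remains to see that they have no poles along $\Delta$.

If $I'$ is the complement of $I$, then
$$\omega\wedge\eta_{I'}=\pm\,c_I\,\eta_1\wedge\dots\wedge\eta_g .$$
The left side is regular, and $\eta_1\wedge\dots\wedge\eta_g$ has divisor $\Delta$. Thus $(z_i-z_j)c_I$ is regular at each generic point of $\Delta_{ij}\cap W$. The transposition $(ij)$ changes the sign of this function and acts as the identity on $\Delta_{ij}$. As $2\neq0$, the function vanishes on $\Delta_{ij}$, so $c_I$ has no pole there. ∎

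### 3. The remaining cases

**Proposition 1.** *Let $\mathcal Y$ be a smooth proper supercurve of dimension $(1,n)$ with $n\ge1$, and let $g\ge2$. If $n\ge2$, or if $\operatorname{char}k=2$, then $S^g\mathcal Y$ is not locally split.*

*Proof.* Take coordinates $z,\theta^1,\dots,\theta^n$ near a point of $X$, and let $y\in X^g$ be the image of that point under the diagonal embedding. It is fixed by $S_g$, so the local ring of $S^g\mathcal Y$ at $p(y)$ is $A=\mathcal O_{X^g,y}[\theta_i^\ell]^{S_g}$. Let $J\subset A$ be the ideal generated by the odd elements. Write $\Theta$ for the product of all the $\theta_i^\ell$, and put $t=z_1-z_2$ and $v=\prod_{i<j}(z_i-z_j)$.

We have $J^{ng+1}=0$, and $J^{ng}$ is generated by the products of $ng$ invariants of the form $\sum c_i^\ell\theta_i^\ell$ with $c_i^\ell\in\mathcal O_{X^g,y}$. Such a product is $\Theta$ times the determinant of the coefficients. Invariance under $(12)$ gives $c_1^\ell\equiv c_2^\ell \pmod t$ for each of the $n$ values of $\ell$. Hence every element of $J^{ng}$ is a multiple of $t^n\Theta$. Moreover $J^{ng}\ne0$, because the invariants $\sum_iz_i^h\theta_i^\ell$, with $0\le h<g$ and $1\le\ell\le n$, have product $\pm v^n\Theta$.

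If $A$ were the exterior algebra of a free module, the annihilator of $J$ would be its last nonzero power $J^{ng}$. Now a transposition multiplies $\Theta$ by $(-1)^n$. If $n$ is even or $\operatorname{char}k=2$, then $\Theta\in A$. Otherwise $n\ge3$ is odd and $v\Theta\in A$. In either case we have an element which annihilates $J$ and is not a multiple of $t^n\Theta$. ∎

## 3. Positive superdivisors

From now on $\mathcal X$ is a smooth proper supercurve of dimension $(1,1)$, with structure sheaf $\mathcal O_X\oplus L$. We also write $L$ for the pull-back of the ordinary line bundle $L$ to any $X\times\mathcal S$, and $q$ for the projection $X\times\mathcal S\to\mathcal S$. In this Part the characteristic is arbitrary.

### 1. Divisors on the underlying curve

**Definition 2.** A *positive relative divisor of degree $g$* over a superscheme $\mathcal S$ is a closed sub-superscheme $D\subset X\times\mathcal S$ which is finite and locally free of rank $(g,0)$ over $\mathcal S$.

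We use the following classical facts about ordinary parameter schemes.

* **(A)** The ideal of a positive relative divisor is locally generated by a non-zero-divisor. Multiplying local equations defines the sum of two positive relative divisors, and degrees add ([8], §§1.1–1.2).
* **(B)** The scheme $S^gX$ is smooth of dimension $g$ and represents the functor of positive relative divisors of degree $g$. The morphism $p$ classifies $\Gamma_1+\dots+\Gamma_g$, where $\Gamma_i\subset X\times X^g$ is the divisor $x=x_i$ ([11], Proposition 3.2 and Theorem 3.13; [1], §9.3).

**Lemma 2.** *Statements (A) and (B) remain true for parameter superschemes, with even local equations.*

*Proof.* We may assume $\mathcal S=\operatorname{Spec}B$. Put $S_0=\operatorname{Spec}B_0$. Morphisms from $\mathcal S$ to an ordinary scheme are the same as morphisms from $S_0$. The even part of $\mathcal O_{X\times\mathcal S}$ is $\mathcal O_{X\times S_0}$, so the even part of $\mathcal O_D$ defines a closed subscheme $D_0\subset X\times S_0$.

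A local basis of $\mathcal O_D$ over $B$ consisting of $g$ even elements is also a basis of $\mathcal O_{D_0}$ over $B_0$. Thus $D_0$ is a positive relative divisor of degree $g$ and $\mathcal O_D=\mathcal O_{D_0}\otimes_{B_0}B$. Pull-back is therefore a bijection from divisors over $S_0$ to divisors over $\mathcal S$, with inverse $D\mapsto D_0$. A local equation of $D_0$ stays a non-zero-divisor after tensoring with $B$, since $\mathcal O_{D_0}$ is flat over $B_0$. ∎

The *polar parts* along $D$ are the sections of $L(D)/L$. Locally they are fractions $\beta/f$ taken modulo $L$, where $\beta$ is a section of $L$ and $f$ is an equation of $D$. Put
$$P(D)=q_*\bigl(L(D)/L\bigr),\qquad F_g=P(D^u),$$
where $D^u\subset X\times S^gX$ is the universal divisor. The sheaf $L(D^u)/L$ is a line bundle on $D^u$, and $D^u$ is finite and locally free of rank $g$ over $S^gX$. Hence $F_g$ is a vector bundle of rank $g$ whose formation commutes with base change:
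$$P(D)=\varphi^*F_g\quad\text{if }\varphi\colon\mathcal S\to S^gX\text{ classifies }D.\tag2$$

### 2. Superdivisors and their polar parts

**Definition 3** ([4], Definition 5). A *positive relative superdivisor of degree $g$* over $\mathcal S$ is a closed sub-superscheme $\mathcal Z\subset\mathcal X\times\mathcal S$ of codimension $(1,0)$ whose *reduction* $\mathcal Z\times_{\mathcal X}X$ is a positive relative divisor of degree $g$.

As in [4], Lemma 2, codimension $(1,0)$ means that the ideal is locally generated by one even function. Superdivisors are added by multiplying their equations.

An even function on $\mathcal X\times\mathcal S$ is uniquely of the form $f-\beta$, where $f$ is an even function on $X\times\mathcal S$ and $\beta$ is an odd section of $L$ on $X\times\mathcal S$. In terms of a local generator $\theta$ of $L$, this means $\beta=\theta b$ with $b$ odd. Since $\theta^2=0$,
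$$(f-\beta)(f'-\beta')=ff'-(f'\beta+f\beta').\tag3$$

**Lemma 3.** *Let $D$ be a positive relative divisor over $\mathcal S$. The rule*
$$\mathcal Z=\{f-\beta=0\}\ \longmapsto\ s(\mathcal Z)=\beta/f \bmod L$$
*is a bijection from the superdivisors with reduction $D$ onto the odd sections of $P(D)$. It commutes with base change. If $\mathcal Z'$ has reduction $D'$, then*
$$s(\mathcal Z+\mathcal Z')=s(\mathcal Z)+s(\mathcal Z')\quad\text{in }P(D+D').$$

*Proof.* The local equations of superdivisors with reduction $D$ are the functions $f-\beta$ in which $f$ is an equation of $D$. They are non-zero-divisors, because $(f-\beta)(f+\beta)=f^2$. So two of them generate the same ideal exactly when one is the other times an even unit, that is, times some $u-\gamma$ with $u$ a unit and $\gamma$ an arbitrary odd section of $L$.

By (3), this multiplication replaces $f$ by $uf$ and $\beta/f$ by $\beta/f+\gamma/u$. Hence two equations generate the same ideal if and only if their fractions agree modulo $L$. The local fractions of a superdivisor therefore glue to an odd section of $L(D)/L$. Conversely, local representatives of any odd section give ideals which glue to a unique superdivisor.

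Compatibility with base change is clear from the formula for $s$, and additivity follows on dividing (3) by $ff'$. ∎

### 3. The functor of positive superdivisors

Let $\operatorname{Div}^g_{\mathcal X}(\mathcal S)$ be the set of positive relative superdivisors of degree $g$ over $\mathcal S$. Pull-back makes it a functor of $\mathcal S$.

**Theorem 1.** *The functor $\operatorname{Div}^g_{\mathcal X}$ is represented by the split superscheme $\Pi F_g$, of dimension $(g,g)$.*

*Proof.* By Lemma 3, a superdivisor is a divisor $D$ together with an odd section of $P(D)$. By Lemma 2 and (2), this is a morphism $\varphi\colon\mathcal S\to S^gX$ together with an odd section of $\varphi^*F_g$. By (1), it is a morphism $\mathcal S\to\Pi F_g$. ∎

## 4. The representability theorem

### 1. Superdivisors of degree 1

**Definition 4.** The *conjugate supercurve* of $\mathcal X$ is $\mathcal X^c=(X,\mathcal O_X\oplus L^c)$, where $L^c=\kappa\otimes L^{-1}$.

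For $g=1$ the universal divisor is the diagonal of $X\times X$, whose normal bundle is $\kappa^{-1}$. So $F_1=L\otimes\kappa^{-1}$ and
$$\Pi F_1=\mathcal X^c.$$
By Theorem 1, $\mathcal X^c$ carries a universal superdivisor $\mathcal Z^u_1$ of degree 1.

In coordinates $(z,\theta)$, the polar part $\theta/(z_1-z_2)$ generates $F_1$, and the dual generator of $L^c$ is $\theta^c=dz\otimes\theta^{-1}$. The identity of $\mathcal X^c$ corresponds under (1) to the odd section $\theta\theta^c/(z_1-z_2)$. Thus, near the diagonal, $\mathcal Z_1^u$ has the equation
$$z_1-z_2-\theta\theta^c=0,\tag4$$
so it is the universal superdivisor of [4], Definition 7.

### 2. The sum of $g$ superdivisors of degree 1

Let $\mathcal Z_i$ be the pull-back of $\mathcal Z^u_1$ by the $i$-th projection $(\mathcal X^c)^g\to\mathcal X^c$. By Theorem 1, the superdivisor $\mathcal Z_1+\dots+\mathcal Z_g$ is classified by a morphism
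$$a\colon(\mathcal X^c)^g\to\Pi F_g .$$
It is $S_g$-invariant, because addition of superdivisors is commutative.

By (2), the pull-back of $F_1$ by the $i$-th projection of $X^g$ is $P(\Gamma_i)$, and $p^*F_g=P(\Gamma_1+\dots+\Gamma_g)$. By the additivity in Lemma 3, $a$ is the morphism associated, as in §2.2, with the linear map
$$\alpha\colon P(\Gamma_1)\oplus\dots\oplus P(\Gamma_g)\to P(\Gamma_1+\dots+\Gamma_g),\qquad(s_1,\dots,s_g)\mapsto s_1+\dots+s_g .$$

**Lemma 4.** *The divisor of zeros of $\det\alpha$ is $\Delta$.*

*Proof.* Put $D_j=\Gamma_1+\dots+\Gamma_j$. The target of $\alpha$ has the filtration
$$0\subset P(D_1)\subset\dots\subset P(D_g).$$
Since $D_g$ is finite over $X^g$, the $j$-th quotient is the line bundle $L(D_j)|_{\Gamma_j}$ on $\Gamma_j\simeq X^g$. The map $\alpha$ sends $P(\Gamma_j)$ into $P(D_j)$, so it is triangular.

Let $f_i$ be a local equation of $\Gamma_i$. The identity
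$$\frac{\theta}{f_j}=f_1\cdots f_{j-1}\cdot\frac{\theta}{f_1\cdots f_j}$$
shows that the $j$-th diagonal entry is the restriction of $f_1\cdots f_{j-1}$ to $\Gamma_j$. As $\Gamma_i$ cuts out $\Delta_{ij}$ on $\Gamma_j$, this entry has divisor $\sum_{i<j}\Delta_{ij}$, with $j$ fixed. Summing over $j$ gives $\Delta$. ∎

### 3. The main theorem

Let $\pi\colon(\mathcal X^c)^g\to S^g\mathcal X^c$ be the quotient map.

**Theorem 2** ([4], Theorem 6). *Let $\mathcal X$ be a smooth proper supercurve of dimension $(1,1)$ over a field of characteristic different from 2. Then $S^g\mathcal X^c$ is a split superscheme of dimension $(g,g)$. There is a unique positive relative superdivisor $\mathcal Z^u_g$ of degree $g$ over it such that*
$$(1\times\pi)^*\mathcal Z^u_g=\mathcal Z_1+\dots+\mathcal Z_g,$$
*and for every superscheme $\mathcal S$ the map*
$$\operatorname{Hom}(\mathcal S,S^g\mathcal X^c)\to\operatorname{Div}^g_{\mathcal X}(\mathcal S),\qquad h\mapsto(1\times h)^*\mathcal Z_g^u,$$
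*is a functorial bijection.*

*Proof.* By Lemmas 4 and 1, the morphism $a$ induces an isomorphism $S^g\mathcal X^c\simeq\Pi F_g$, under which $\pi$ becomes $a$. Let $\mathcal Z^u_g$ correspond to the universal superdivisor of Theorem 1. It has the stated universal property, and its pull-back by $\pi$ is $\sum\mathcal Z_i$ by the definition of $a$.

Any superdivisor with the same pull-back is classified by an endomorphism $h$ of $S^g\mathcal X^c$ with $h\pi=\pi$. Since $\pi$ is surjective on points and injective on functions, $h$ is the identity. ∎

Because $(\mathcal X^c)^c=\mathcal X$, Theorem 2 and Proposition 1 also give the structure theorem for supersymmetric products.

**Corollary 1** ([4], Theorem 1). *Let $\operatorname{char}k\ne2$ and $g\ge2$, and let $\mathcal Y$ be a smooth proper supercurve of dimension $(1,n)$ with $n\geq1$. Then $S^g\mathcal Y$ is locally split if and only if $n=1$. In that case it is split, of dimension $(g,g)$.* ∎

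In characteristic 2 the functor $\operatorname{Div}^g_{\mathcal X}$ is still represented by $\Pi F_g$. For $g\ge2$ it is then not represented by $S^g\mathcal X^c$, which by Proposition 1 is not locally split.

### 4. The case of SUSY-curves

Assume $\operatorname{char}k\ne2$. A SUSY-curve over $k$ amounts to a supercurve $\mathcal X$ together with a spin structure $L\otimes L\simeq\kappa$. Conformal coordinates are those in which $\theta\otimes\theta$ corresponds to $dz$.

A spin structure is the same as an isomorphism $L^c\simeq L$, that is, an isomorphism $\mathcal X\simeq\mathcal X^c$ inducing the identity on $X$. In conformal coordinates it takes $\theta^c$ to $\theta$, so (4) becomes
$$z_1-z_2-\theta_1\theta_2=0,$$
the equation of Manin's superdiagonal. Theorem 2 therefore takes the following form.

**Corollary 2** ([4], Theorem 7). *If $\mathcal X$ is a SUSY-curve, then $S^g\mathcal X$ represents $\operatorname{Div}^g_{\mathcal X}$. The universal superdivisor is the unique one whose pull-back to $\mathcal X\times\mathcal X^g$ is the sum of the $g$ pull-backs of the superdiagonal.* ∎
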